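\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
  \newtheorem{defn}[thm]{Definition}
  \newtheorem*{notation}{Notation}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tX}{\tilde{X}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\NS}{NS}
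\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Canonical singularities of moduli of sheaves]
{A short proof of Yamada's theorem on moduli of stable sheaves
on Enriques and bielliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14J60; Secondary 14B05, 14D20}

\begin{abstract}
Yamada proved that moduli schemes of stable sheaves on a minimal surface of
Kodaira dimension zero are normal local complete intersections with canonical
singularities, except possibly in small dimension. We give a short proof, under
a weaker numerical hypothesis. One eigenspace decomposition gives the rank of
the Hessian of the local equation. Normality and the bound on discrepancies are
then both read off from this rank.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective surface $X$, minimal and of Kodaira dimension
zero, with a polarization $H$. Write $M(H)$ for the moduli scheme of Gieseker
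$H$-stable sheaves of rank $r>0$ with Chern classes $c_1\in\NS(X)$ and
$c_2\in\ZZ$. Let $d$ be the order of $K_X$ in $\Pic(X)$, which is the degree of
the canonical cover $\pi:\tX\to X$, and put
\[ n=2rc_2-(r-1)c_1^2-r^2\chi(\cO_X). \]
Thus $n=-\chi(E,E)$ for $E\in M(H)$. Yamada \cite[Thm.~1.1]{Y1} proved the
following theorem for $n\geq 3d$.

\begin{thm}\label{thm:main}
Assume that $d=1$ or $(d-1)n>2d$. This holds whenever $n\geq 3d$, and also
whenever $n\geq 5$. Then $M(H)$ is a normal local complete intersection, its
canonical divisor is Cartier, and its singularities are canonical.
\end{thm}

\begin{cor}\label{cor:main}
Assume moreover that $\gcd(r,\,c_1\cdot H,\,c_1^2/2-c_2)=1$. Then every
connected component of $M(H)$ is a projective variety of Kodaira dimension
zero.
\end{cor}

No genericity of $H$ is required. The proof also shows that the singularities
are terminal, and the bound $n\geq5$ is optimal for Enriques surfaces; see
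Remark~\ref{rem:terminal}.

At an obstructed sheaf $E$, the scheme $M(H)$ is defined by one equation. The
proof in \cite{Y1} has three parts. It constructs, one vector at a time, a
three-dimensional space on which the quadratic term of this equation is
non-degenerate. It obtains normality by showing that $E$ is the direct image of
a stable sheaf on $\tX$ and counting the moduli of such sheaves. Finally it
passes from canonical to rational singularities, and applies Elkik's
deformation theorem \cite{El} and the criterion for a Brieskorn singularity to
be canonical. Dimension counts for the singular locus also appear in the work
of Kim \cite{Kim} and Yoshioka \cite{Yo}, and in Nuer's extensions of the
theorem to Bridgeland stable objects \cite{N1,N2}. The formality theorem of
Bandiera, Manetti and Meazzini \cite{BMM} allows one to drop the higher terms
of the equation, but the rank of the quadratic term must still be estimated.

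Here the first part becomes a single computation with block matrices
(Proposition~\ref{prop:rank}). The other two are replaced by one elementary
observation (Lemma~\ref{lem:local}): when the Hessian has rank at least three,
three of the local coordinates can be chosen in the Jacobian ideal. This bounds
the singular locus, and it shows that the Poincar\'e residue acquires no poles
on a resolution. So the proof needs no stability or moduli of sheaves on $\tX$,
no rational singularities or deformations of singularities, no comparison of
algebraic with analytic singularities, and no formality.

Several ideas are borrowed. The eigensheaves of $\pi^*E$, and the use of the
Hodge index theorem to compare them, come from \cite{Y1}. The description of
the quadratic term by a commutator is in Yamada's later paper \cite{Y2}, whose
introduction also records the inequality of Proposition~\ref{prop:rank} for
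rank-two sheaves with $c_1=0$ on Enriques surfaces. These steps are proved
again below. The conclusion of Lemma~\ref{lem:local} is known (see \cite{Y2}).
Our proof of it is an explicit instance of the principle that, on a local
complete intersection, the discrepancy is the Mather discrepancy minus the
order of the Jacobian ideal (see \cite{dFD}).

\begin{notation}
We work over $\CC$. We write $\ext^i=\dim\Ext^i$ and
$\chi(E,F)=\sum_i(-1)^i\ext^i(E,F)$. The kernel of
$\tr:\Ext^2(E,E)\to H^2(\cO_X)$ is denoted by $\Ext^2(E,E)^\circ$. Yoneda
products are written by juxtaposition, and a class keeps its name when it is
tensored with a line bundle. \emph{Coordinates} on a smooth variety are regular
functions whose differentials form a basis of the cotangent bundle.
\end{notation}

\section{Proof of Theorem}

We first fix the terminology and state what is used from deformation theory.

\begin{defn}
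Let $Z$ be a normal variety with $K_Z$ Cartier, let $W\to Z$ be a resolution,
and let $D\subset W$ be a prime divisor. The \emph{discrepancy} of $D$ is
$\ord_D\omega$, where $\omega$ is a local generator of $\cO_Z(K_Z)$, viewed as
a rational form on $W$. The singularities of $Z$ are \emph{canonical}
(resp.\ \emph{terminal}) if all exceptional divisors have non-negative
(resp.\ positive) discrepancy.
\end{defn}

\begin{fact}[{\cite{La}; see also \cite{Mu}, \cite[\S\S2.A, 4.5]{HL}}]
\label{fact:kuranishi}
Let $E$ be a stable sheaf of positive rank on a smooth projective surface. The
completion of the moduli scheme at $E$ is the zero scheme of a formal map
$\Ext^1(E,E)\to\Ext^2(E,E)^\circ$ of the form
\[ \alpha\longmapsto\alpha\alpha+(\text{terms of degree at least }3). \]
\end{fact}

The next lemma contains all the singularity theory that we need.

\begin{lem}\label{lem:local}
Let $p$ be a closed point of a scheme $Z$ of finite type. Suppose that
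$\hat\cO_{Z,p}\simeq\CC[[t_1,\dots,t_m]]/(\Psi)$, where $\Psi$ begins with a
quadratic form of rank $N\geq3$. Then, near $p$, the scheme $Z$ is a normal
hypersurface in a smooth variety and has canonical singularities. They are
terminal if $N\geq4$.
\end{lem}

\begin{proof}
We shrink $Z$ around $p$ whenever necessary. Since $\dim T_pZ=m$, we can embed
$Z$ in a smooth variety $A$ of dimension $m$. Lifting the $t_i$ gives an
isomorphism $\CC[[t_1,\dots,t_m]]\simeq\hat\cO_{A,p}$ which takes $(\Psi)$ to
the completed ideal of $Z$. By Nakayama's lemma, $Z$ is cut out by one function
$\Phi$, which is a unit times $\Psi$ in the completion. So the Hessian of
$\Phi$ at $p$ has rank $N$.

The ideal $J\subset\cO_A$ generated by the partial derivatives of $\Phi$ does
not depend on the coordinates. The differentials of these derivatives at $p$
are the rows of the Hessian. Hence there are coordinates $x_1,\dots,x_m$ with
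\[ x_1,\dots,x_N\in J. \]
The singular locus of $Z$ lies in $\{x_1=\dots=x_N=0\}$, so its codimension in
$Z$ is at least $N-1\geq2$. By Serre's criterion the hypersurface $Z$ is
normal. By adjunction $\cO_Z(K_Z)$ is generated by the Poincar\'e residue
$\omega$, which satisfies
\begin{equation}\label{eq:residue}
 \frac{\partial\Phi}{\partial x_i}\,\omega
 =\pm\, dx_1\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_m
 \qquad(1\leq i\leq m).
\end{equation}

Smooth points are terminal, so consider a prime divisor $D$ on a resolution of
$Z$ that lies over the singular locus. Choose $i$ for which
$e=\ord_D(\partial\Phi/\partial x_i)$ is least. Then $1\leq e<\infty$, and
every element of $J$ vanishes to order at least $e$ along $D$. Let $u$ be an
equation of $D$ at its generic point. For $k\leq N$ we have there
\[ x_k=u^ey_k,\qquad dx_k=u^e\,dy_k+e\,u^{e-1}y_k\,du, \]
with $y_k$ regular. At least $N-1$ of these differentials occur on the right of
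\eqref{eq:residue}. As $du\wedge du=0$, that side vanishes to order at least
$(N-1)e-1$. Therefore
\[ \ord_D\omega\ \geq\ (N-2)e-1\ \geq\ N-3. \qedhere \]
\end{proof}

Now let $E\in M(H)$ satisfy $\Ext^2(E,E)^\circ\neq0$. By Serre duality,
$\Ext^2(E,E)$ is dual to $\Hom(E,E\otimes K_X)$. The sheaves $E$ and
$E\otimes K_X$ are stable with the same Hilbert polynomial, so the latter space
is spanned by an isomorphism $f$. Hence $\Ext^2(E,E)^\circ=\Ext^2(E,E)$ is
one-dimensional. The trace maps onto $H^2(\cO_X)$, so $H^2(\cO_X)=0$ and
$d\geq2$. By Fact~\ref{fact:kuranishi}, the completion of $M(H)$ at $E$ is
defined by a single power series on $\Ext^1(E,E)$, with quadratic term
\[ q(\alpha)=\tr(f\alpha\alpha)\in H^2(K_X)=\CC. \]

\begin{prop}\label{prop:rank}
The rank of $q$ is at least $(d-1)n/d$.
\end{prop}

We deduce the results of the introduction before proving this.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
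If $\Ext^2(E,E)^\circ=0$, then $M(H)$ is smooth at $E$ by
Fact~\ref{fact:kuranishi}. Otherwise $d\geq2$, so $\rk q>2$ by
Proposition~\ref{prop:rank}, and Lemma~\ref{lem:local} applies at $E$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
This is the usual Riemann--Roch argument, as in \cite{Y1} and
\cite[\S8.3]{HL}. The coprimality excludes strictly semistable sheaves, so
$M(H)$ is projective, and it provides a universal sheaf $\cE$
\cite[\S4.6]{HL}. Let $U\subset M(H)$ be the smooth locus and
$\rho:U\times X\to U$ the projection. We have just seen that
$\Ext^2(E,E)^\circ=0$ exactly on $U$. So the sheaves
$\mathcal{E}xt^i_\rho(\cE,\cE)$ for $i=0,1,2$ are $\cO_U$, $T_U$ and
$H^2(\cO_X)\otimes\cO_U$ (see \cite[\S10.2]{HL}). By
Grothendieck--Riemann--Roch,
\[ c_1(K_U)=\rho_*\bigl[\ch(\cE)^\vee\ch(\cE)\td(X)\bigr]_3
   \quad\text{in }\Pic(U)\otimes\QQ, \]
where ${}^\vee$ changes the sign in odd codimension. The class
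$\ch(\cE)^\vee\ch(\cE)$ is fixed by ${}^\vee$, and so is $\td(X)$ because $K_X$
is torsion. Hence the right side is zero and $K_U$ is torsion. By normality
$K_{M(H)}$ is torsion. A projective variety with canonical singularities has
the same plurigenera as its resolutions, which gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
The trace is graded symmetric \cite[\S10.1]{HL}, so the bilinear form of $q$ is
\[ \tr(f\alpha\beta+f\beta\alpha)=\tr\bigl((f\alpha-\alpha f)\beta\bigr). \]
By Serre duality, $q$ has the same rank as the linear map
\[ \ad f:\Ext^1(E,E)\to\Ext^1(E,E\otimes K_X),\qquad
   \alpha\mapsto f\alpha-\alpha f. \]

Let $G=\langle g\rangle\simeq\ZZ/d$ be the Galois group of the \'etale cover
$\pi$. By construction of the cover, $\pi^*K_X=K_{\tX}$ has a trivializing
section $\theta$ with $g^*\theta=\zeta\theta$, where $\zeta$ is a primitive
$d$-th root of unity. Write $\pi^*f=\phi\otimes\theta$. Then $\phi$ is an
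automorphism of $\pi^*E$ with $g^*\phi=\zeta^{-1}\phi$. The invariant
automorphism $\phi^d$ descends to the simple sheaf $E$, so after rescaling $f$
we have $\phi^d=1$. Thus
\[ \pi^*E=\bigoplus_{i\in\ZZ/d}F_i,\qquad F_i=\Ker(\phi-\zeta^i),\qquad
   g^*F_i=F_{i+1}. \]

Pull-back identifies Ext groups on $X$ with the $G$-invariant parts of the Ext
groups on $\tX$, by the projection formula and $(\pi_*\cO_{\tX})^G=\cO_X$. So a
class $\alpha\in\Ext^k(E,E)$ is a matrix of classes
$\alpha_{ij}\in\Ext^k(F_i,F_j)$ with $\alpha_{i+1,j+1}=g^*\alpha_{ij}$. The
entries $\alpha_{0j}$ are arbitrary and determine the others, so
\begin{equation}\label{eq:blocks}
 \Ext^k(E,E)\simeq\bigoplus_{j\in\ZZ/d}\Ext^k(F_0,F_j).
\end{equation}
The matrix of $\phi\alpha-\alpha\phi$ has entries
$(\zeta^j-\zeta^i)\alpha_{ij}$. Hence the kernel of $\ad f$ is the summand
$\Ext^1(F_0,F_0)$, and
\begin{equation}\label{eq:rank}
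 \rk q=\sum_{j\neq0}\ext^1(F_0,F_j).
\end{equation}

Put $n_j=-\chi(F_0,F_j)$ and $L_j=c_1(F_j)$. Then $\sum_jn_j=n$ by
\eqref{eq:blocks}. The $F_j$ are permuted transitively by $G$, so they have the
same rank $s$, and the numbers $\ch_2(F_j)$, $L_j^2$ and $L_j\cdot\pi^*H$ do
not depend on $j$. Riemann--Roch gives
$n_j=L_0\cdot L_j-2s\ch_2(F_0)-s^2\chi(\cO_{\tX})$, and so
\[ n_j-n_0=-\tfrac12(L_j-L_0)^2\geq0 \]
by the Hodge index theorem. Thus $n_0\leq n/d$. Since
$\ext^1(F_0,F_j)\geq n_j$, formula \eqref{eq:rank} yields
\[ \rk q\ \geq\ n-n_0\ \geq\ (d-1)n/d. \qedhere \]
\end{proof}

\begin{rem}\label{rem:terminal}
(1) In the last proof $n$ and $n_0$ are even. Indeed,
$n_0=2sc_2(F_0)-(s-1)L_0^2-s^2\chi(\cO_{\tX})$, divisors on $X$ and on $\tX$
have even self-intersection, $\chi(\cO_{\tX})\in\{0,2\}$, and
$r^2\chi(\cO_X)=ds^2\chi(\cO_{\tX})$. Under the hypothesis of
Theorem~\ref{thm:main} we therefore have $\rk q\geq n-n_0\geq4$, and $M(H)$ is
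terminal by Lemma~\ref{lem:local}. Compare \cite[Thm.~1.2]{N2}, which gives
terminal singularities on bielliptic surfaces for primitive classes, generic
stability conditions and $n\geq3d$.

(2) For $d=2$ the hypothesis reads $n\geq5$. It cannot be weakened to
$n\geq4$: on an Enriques surface, the five-dimensional moduli scheme of stable
sheaves with Mukai vector $(2,0,-1)$ has $n=4$ and is singular along a divisor
\cite[Appendix]{NY}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BMM}
R.~Bandiera, M.~Manetti and F.~Meazzini, \emph{Formality conjecture for minimal
surfaces of Kodaira dimension 0}, arXiv:1907.10690.

\bibitem{dFD}
T.~de Fernex and R.~Docampo, \emph{Jacobian discrepancies and rational
singularities}, arXiv:1106.2172.

\bibitem{El}
R.~Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math.
\textbf{47} (1978), 139--147.

\bibitem{HL}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves},
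2nd ed., Cambridge University Press, 2010.

\bibitem{Kim}
H.~Kim, \emph{Moduli spaces of stable vector bundles on Enriques surfaces},
Nagoya Math. J. \textbf{150} (1998), 85--94.

\bibitem{La}
O.~A.~Laudal, \emph{Matric Massey products and formal moduli I}, in: Algebra,
algebraic topology and their interactions, Lecture Notes in Math. 1183,
Springer, 1986, 218--240.

\bibitem{Mu}
S.~Mukai, \emph{Symplectic structure of the moduli space of sheaves on an
abelian or K3 surface}, Invent. Math. \textbf{77} (1984), 101--116.

\bibitem{N1}
H.~Nuer, \emph{Projectivity and birational geometry of Bridgeland moduli spaces
on an Enriques surface}, arXiv:1406.0908.

\bibitem{N2}
H.~Nuer, \emph{Stable sheaves on bielliptic surfaces: from the classical to the
modern}, arXiv:2107.13370.

\bibitem{NY}
H.~Nuer and K.~Yoshioka, \emph{MMP via wall-crossing for moduli spaces of
stable sheaves on an Enriques surface}, arXiv:1901.04848.

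\bibitem{Y1}
K.~Yamada, \emph{Singularities and Kodaira dimension of moduli scheme of stable
sheaves on Enriques surfaces}, arXiv:1411.7229.

\bibitem{Y2}
K.~Yamada, \emph{The Kodaira dimension and singularities of moduli of stable
sheaves on some elliptic surfaces}, arXiv:1908.05027.

\bibitem{Yo}
K.~Yoshioka, \emph{Moduli spaces of stable sheaves on Enriques surfaces},
arXiv:1602.06914.

\end{thebibliography}
\end{document}
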